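# All optimal Hardy weights for the fractional Laplacian on the discrete half-line, and optimal weights for higher powers on lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all critical and all optimal Hardy weights of $(-\Delta_{\mathbb N})^\sigma$ for every subcritical exponent $0<\sigma<3/2$. The optimal weights are exactly the quotients $\mu/G\mu$, with $G$ the Green operator, for which two explicit series diverge. We construct an optimal weight with a sharp logarithmic second term, which exceeds the weights of Das–de la Fuente-Fernández and Štampach–Waclawek near infinity. We also extend their theorem on Riesz-potential weights to all lattices $\mathbb N^k\times\mathbb Z^{d-k}$ and all subcritical powers.

## 1. Introduction

### Setting

Let $d\ge1$, $0\le k\le d$ and $X=\mathbb N^k\times\mathbb Z^{d-k}$, where $\mathbb N=\{1,2,\dots\}$. The Dirichlet Laplacian on $\ell^2(X)$ is $L=2d(1-P)$, where $P(x,y)=1/(2d)$ if $|x-y|=1$ and $P(x,y)=0$ otherwise. Put
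$$D=d+2k,\qquad h(x)=x_1\cdots x_k,\qquad o=(\underbrace{1,\dots,1}_{k},0,\dots,0),$$
$$r(x)=1+|x-o|,\qquad B_j=\{x:2^j\le r(x)<2^{j+1}\}\quad(j\ge0).$$
On the half-line ($d=k=1$) we have $L=-\Delta_{\mathbb N}$, $D=3$ and $h(n)=r(n)=n$.

Functions on $X$ are real, and $C_c$ denotes the finitely supported ones. Let $Q(u)=\langle u,L^\sigma u\rangle$. A *Hardy weight* is a function $W\ge0$, $W\not\equiv0$, such that
$$Q_W(u):=Q(u)-\sum Wu^2\ge0\qquad(u\in C_c).$$
There are none if $\sigma\ge D/2$ (see Section 2), so we assume
$$0<\sigma<D/2,\qquad \gamma:=D-2\sigma .$$

A Hardy weight $W$ is *critical* if no other Hardy weight is pointwise $\ge W$. It is *optimal* if, in addition, $Q_W(u)>0$ for all $u\neq0$ in the completion $\mathcal H$ of $C_c$ with respect to $Q$. By Proposition 6, this is the usual notion "critical and null-critical" of [DFP, KPP, DF]. It implies optimality near infinity, and hence the weaker $\ell^2$-notion of optimality used in [SW].

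The kernel of $L^{-\alpha}$ is
$$G_\alpha(x,y)=\frac1{\Gamma(\alpha)}\int_0^\infty t^{\alpha-1}e^{-tL}(x,y)\,dt=(2d)^{-\alpha}\sum_{n\ge0}\frac{(\alpha)_n}{n!}P^n(x,y)>0. \tag{1}$$
Write $G=G_\sigma$ and $I_\alpha=G_\alpha(\cdot,o)$. By Tonelli's theorem, $GI_\beta=I_{\beta+\sigma}$. Finally, set
$$W_{\alpha,\sigma}=\frac{I_{\alpha-\sigma}}{I_\alpha},\qquad \alpha_*=\frac{D+2\sigma}4,\qquad \beta_*=\frac{D-2\sigma}4,\qquad C_{D,\sigma}=4^\sigma\frac{\Gamma(\alpha_*)^2}{\Gamma(\beta_*)^2}.$$

### Best previous results

On the half-line, Hardy weights exist exactly for $\sigma<3/2$ (Gerhat–Krejčiřík–Štampach [GKS]). For $\sigma\le1$, Das and de la Fuente-Fernández [DF] proved that $W_{\alpha,\sigma}$ is critical if and only if $\alpha\le\alpha_*$, and that it is optimal for $\alpha=\alpha_*$. They asked about the range $1<\sigma<3/2$. They also raised the question of finding the complete class of optimal weights [DF, Section 5].

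Štampach and Waclawek [SW] settled the first question by extending the theorem to $1<\sigma<3/2$. They also found a second optimal weight for $0<\sigma<3/2$. Both weights equal $C_{3,\sigma}n^{-2\sigma}(1+O(1/n))$.

On $\mathbb Z^d$, optimality of $W_{\alpha_*,\sigma}$ is known for $\sigma\le1$. For $d=1$ it is due to Keller–Nietschmann [KN], for a weight of Ciaurri–Roncal [CR]. For general $d$ it is due to Hake–Keller–Pogorzelski [HKP1].

For graph Laplacians, which covers $\sigma\le1$, the paper [HKP2] characterises the critical weights that are *not* optimal: they are the weights $\mu/G\mu$ with $\sum\mu\,G\mu<\infty$. Sufficient conditions for optimality on graphs are given in [KPP, HKP2, HKP3].

### New results

Call $\mu:X\to[0,\infty)$ *admissible* if $\mu\not\equiv0$ and $\sum h\,r^{-\gamma}\mu<\infty$. By Lemma 5, the last condition holds if and only if $G\mu$ is finite at one point, and then $G\mu$ is finite everywhere.

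Our first theorem answers the second question of [DF] for all exponents.

**Theorem 1 (classification on the half-line).** *Let $0<\sigma<3/2$. A function $W$ is a critical Hardy weight of $(-\Delta_{\mathbb N})^\sigma$ if and only if $W=\mu/\varphi$, where $\mu$ is admissible, $\varphi=G\mu$, and*
$$\sum_{n\ge1}\frac{n^{2\sigma-2}}{\varphi(n)^2}=\infty .$$
*In that case $\mu$ is unique up to a constant factor, and $W$ is optimal if and only if $\sum_{n}\mu(n)\varphi(n)=\infty$.*

For $\sigma=1$ the first series is the classical recurrence test for birth–death chains. For $\sigma\ne1$ the operator is nonlocal, and for $\sigma>1$ it is not a graph Laplacian. No regularity of $\mu$ is assumed.

Theorem 1 is a special case of the next theorem, since $\gamma=3-2\sigma<3$ on the half-line.

**Theorem 2 (series test).** *For admissible $\mu$ and $\varphi=G\mu$, consider the conditions*
$$\sum_{x\in X}\frac{h(x)^4\,r(x)^{2\sigma-2D}}{\varphi(x)^2}=\infty, \tag{T}$$
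$$\sup_j\ \frac{\max_{B_j}\varphi/h}{\min_{B_j}\varphi/h}<\infty. \tag{H}$$

*(a) Every critical Hardy weight equals $\mu/G\mu$ for an admissible $\mu$, unique up to a factor, and (T) holds. The weight is optimal if and only if $\sum\mu\varphi=\infty$.*

*(b) If (T) holds, and either $\gamma<3$ or (H) holds, then $\mu/\varphi$ is a critical Hardy weight.*

*(c) The threshold $3$ is sharp. If $k<d$ and $\gamma\ge3$, some admissible $\mu$ satisfies (T) although $\mu/\varphi$ is not critical.*

In particular, Theorem 2 classifies the optimal weights on $\mathbb Z^d$ whenever $2\sigma<d<2\sigma+3$. This includes the ordinary Laplacian on $\mathbb Z^3$ and $\mathbb Z^4$.

**Theorem 3 (all dimensions and powers).** *Let $0<\sigma<\alpha<D/2$. Then $W_{\alpha,\sigma}$ is a Hardy weight of $L^\sigma$. It is critical if and only if $\alpha\le\alpha_*$, and optimal if and only if $\alpha=\alpha_*$. Moreover,*
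$$W_{\alpha_*,\sigma}(x)=C_{D,\sigma}|x|^{-2\sigma}\bigl(1+O(|x|^{-1})\bigr).$$

The case $d=k=1$ is the theorem of [DF] and [SW] quoted above. To my knowledge, all cases with $d\ge2$ and $\sigma>1$ are new. For example, $\sigma=2$ gives an optimal Rellich weight on $\mathbb Z^d$, $d\ge5$, asymptotic to $\frac{d^2(d-4)^2}{16}|x|^{-4}$.

For the last result, let $J_\alpha=(2d)^\alpha I_\alpha$ and $\varepsilon=\beta_*/2$. For $a\in\{\alpha_*,\beta_*\}$ put
$$\Phi_a=2\varepsilon^{-1/2}J_a+\int_0^\varepsilon (J_a-J_{a-s})\,s^{-3/2}\,ds .$$

**Theorem 4 (sharp second term).** *The function $W^{\log}=(2d)^\sigma\Phi_{\beta_*}/\Phi_{\alpha_*}$ is a strictly positive optimal Hardy weight of $L^\sigma$, and*
$$W^{\log}(x)=\frac{C_{D,\sigma}}{|x|^{2\sigma}}\left(1+\frac{\kappa}{\log^2|x|}+O\Bigl(\frac1{\log^3|x|}\Bigr)\right),\qquad \kappa=\frac{\psi'(\beta_*)-\psi'(\alpha_*)}{16}>0,$$
*where $\psi=\Gamma'/\Gamma$. The constant $\kappa$ is sharp. For every $\kappa'>\kappa$ and $R>1$, the inequality*
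$$Q(u)\ge C_{D,\sigma}\sum_{|x|>R}|x|^{-2\sigma}\bigl(1+\kappa'\log^{-2}|x|\bigr)u(x)^2$$
*fails for some $u\in C_c$ supported in $\{|x|>R\}$.*

On the half-line, $W^{\log}(n)$ is therefore strictly larger than the optimal weights of [DF] and [SW] for all large $n$. It cannot be larger for all $n$, because those weights are critical. For $\sigma=1/2$, for example,
$$W^{\log}(n)=\frac2{\pi n}\Bigl(1+\frac{\pi^2}{48\log^2n}+O(\log^{-3}n)\Bigr).$$
For $k=0$ and $\sigma=1,2$, the coefficient $C_{D,\sigma}\kappa$ equals the continuum constant of [FT] and [TZ], respectively.

### Method

We use only the positivity of the Green kernel, and never the signs of the entries of $L^\sigma$. Section 3 shows that criticality is equivalent to recurrence of the network with conductances $\mu(x)G(x,y)\mu(y)$. This step combines classical ideas: the Birman–Schwinger principle, the Schur test and the recurrence theory of nonnegative matrices [VJ].

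The main step is Section 4. There we compare this network with an exactly solvable one-dimensional network, using cutoffs adapted to the maximal function of $\mu$.

Constants in $\lesssim$ and $\asymp$ may depend on the fixed parameters and on the constant in (H). We repeatedly use the elementary estimate
$$\sum_{B_j}h^2\asymp2^{jD}. \tag{2}$$

## 2. Kernel estimates

**Lemma 5.** *Let $c(\alpha)=4^{k-\alpha}\pi^{-d/2}\,\Gamma(D/2-\alpha)/\Gamma(\alpha)$. The function $\alpha\mapsto I_\alpha(x)$ is holomorphic in the strip $0<\operatorname{Re}\alpha<D/2$. Uniformly on compact subsets of the strip,*
$$I_\alpha(x)=h(x)|x|^{2\alpha-D}\bigl(c(\alpha)+O(|x|^{-1})\bigr)\qquad(|x|\to\infty). \tag{3}$$
*In particular, $I_\alpha\asymp h\,r^{2\alpha-D}$ for real $\alpha\in(0,D/2)$. The kernel $K(x,y)=G(x,y)/(h(x)h(y))$ satisfies*
$$(r(x)+r(y))^{-\gamma}\lesssim K(x,y)\lesssim(1+|x-y|)^{-\gamma}. \tag{4}$$

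*Proof.* The heat kernel $p_t$ of $\mathbb Z$ has generating function
$$\sum_np_t(n)w^n=e^{t(w+1/w-2)}.$$
Differentiating in $w$ gives $p_t(n-1)-p_t(n+1)=np_t(n)/t$. By reflection and telescoping, the Dirichlet heat kernel of $\mathbb N$ is
$$p_t(m-n)-p_t(m+n)=\sum_{j\in\Lambda(m,n)}\frac jt\,p_t(j),$$
where $\Lambda(m,n)=\{|m-n|+1,|m-n|+3,\dots,m+n-1\}$. The elements of $\Lambda(m,n)$ sum to $mn$.

Put $p_t(z)=\prod_ip_t(z_i)$ and $\Lambda(x,y)=\prod_{i\le k}\Lambda(x_i,y_i)\times\prod_{i>k}\{x_i-y_i\}$. Taking products over the coordinates gives
$$e^{-tL}(z,o)=t^{-k}h(z)p_t(z),\qquad e^{-tL}(x,y)=\sum_{z\in\Lambda(x,y)}e^{-tL}(z,o), \tag{5}$$
and $\sum_{z\in\Lambda(x,y)}h(z)=h(x)h(y)$. In particular,
$$I_\alpha(z)=\frac{h(z)}{\Gamma(\alpha)}\int_0^\infty t^{\alpha-k-1}p_t(z)\,dt. \tag{6}$$

Fourier inversion and the bound $|e^{-2t(1-\cos\theta)}-e^{-t\theta^2}|\le t\theta^4e^{-4t\theta^2/\pi^2}$ on $[-\pi,\pi]$ give the standard local limit estimate
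$$\sup_z\bigl|p_t(z)-(4\pi t)^{-d/2}e^{-|z|^2/4t}\bigr|\lesssim t^{-d/2-1}\qquad(t\ge1). \tag{7}$$
Together with $e^{-tL}(z,o)\le1$, this proves convergence and holomorphy in the strip.

Replacing $p_t$ by the Gaussian in (6) yields exactly the main term of (3). To bound the error, let $R=|z|$ be large, and put $\eta=2/(D+2)$, $T=R^{2-\eta}$ and $a=\operatorname{Re}\alpha$. By (7), the range $t\ge T$ contributes an error $O(T^{a-D/2-1})=O(R^{2a-D-1})$ to the integral.

For $t\le T$ we use $p_t(n)\le w^{-|n|}e^{t(w+1/w-2)}$, valid for $w\ge1$.

- For $1\le t\le T$, take $w=\exp(T^{-1/2})$. This gives $p_t(z)\lesssim\exp(-R^{\eta/2})$.
- For $t\le1$, take $w=e/t$. Since $\sum|z_i|\ge k$, this gives $t^{-k}p_t(z)\lesssim e^{-R}$.

So the range $t\le T$ contributes less than any power of $1/R$. The same holds for the Gaussian. This proves (3).

By (5), $K(x,y)$ is a convex combination of the numbers $I_\sigma(z)/h(z)\asymp(1+|z|)^{-\gamma}$ with $z\in\Lambda(x,y)$. All these $z$ satisfy $|x-y|\le|z|\le|x|+|y|$, and (4) follows. ∎

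If $\sigma\ge D/2$, then (5) and (7) give $G_\sigma(x,x)\ge G_\sigma(o,o)=\infty$. An inequality $Q(u)\ge\epsilon\,u(x)^2$ would give $(L^\sigma+s)^{-1}(x,x)\le1/\epsilon$ for all $s>0$, and so $G_\sigma(x,x)\le 1/\epsilon$. Hence no Hardy weight exists in that range.

## 3. Criticality and recurrence

We first identify $\mathcal H$ as a space of functions. The operator $L$ is bounded and injective, so $u\mapsto L^{\sigma/2}u$ extends to a unitary map $\mathcal H\to\ell^2$. Since $G(x,x)<\infty$, the vectors $v_x=L^{-\sigma/2}\delta_x$ exist in $\ell^2$. They satisfy $\langle v_x,v_y\rangle=G(x,y)$, and $u(x)=\langle L^{\sigma/2}u,v_x\rangle$ for $u\in C_c$.

Their span is dense. Indeed, if polynomials $q_n(\lambda)$ tend to $\lambda^{\sigma/2}$ uniformly on $[0,4d]$, then $q_n(L)v_x=L^{-\sigma/2}q_n(L)\delta_x$ lies in the span and tends to $\delta_x$.

Thus $\mathcal H\supset\ell^2$ is a Hilbert space of functions with reproducing kernel $G$. For $u\in\mathcal H$ and $f\in C_c$ we have $Gf\in\mathcal H$ and
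$$Q(u,Gf)=\langle u,f\rangle,\qquad Q(u)\ge2\langle u,f\rangle-\langle f,Gf\rangle. \tag{8}$$
By Fatou's lemma, every Hardy inequality extends to $\mathcal H$.

For admissible $\mu$, $\varphi=G\mu$ and $f\in C_c$, define
$$\mathcal E_\mu(f)=\frac12\sum_{x,y}\mu(x)G(x,y)\mu(y)\,(f(x)-f(y))^2=\sum\mu\varphi f^2-\langle\mu f,G(\mu f)\rangle .$$
Call $\mu$ *recurrent* if there are $f_n\in C_c$ with $0\le f_n\le1$, $f_n\to1$ pointwise on $\operatorname{supp}\mu$, and $\mathcal E_\mu(f_n)\to0$.

**Proposition 6.**

*(i) For every admissible $\mu$, the function $\mu/G\mu$ is a Hardy weight. It is critical if $\mu$ is recurrent.*

*(ii) If $W$ is critical, then $W=\mu/G\mu$ for an admissible $\mu$. This $\mu$ is unique up to a factor and is recurrent.*

*Now let $W=\mu/\varphi$ be critical, with $\varphi=G\mu$.*

*(iii) $W$ is optimal if and only if $\sum W\varphi^2=\sum\mu\varphi=\infty$.*

*(iv) Let $V\ge0$ and let $F$ be finite. If $Q_W(u)\ge\sum Vu^2$ for all $u\in C_c$ vanishing on $F$, then $\sum_{X\setminus F}V\varphi^2<\infty$.*

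Part (iv) with $V=\epsilon W$ shows that optimal weights are optimal near infinity.

*Proof.* For any $W\ge0$ and $u\in C_c$, put $q_W(u)=\langle u,Wu\rangle-\langle Wu,G(Wu)\rangle$. Taking $f=Wu$ in (8) and using $G>0$, we get
$$Q_W(u)\ge q_W(u)\ge q_W(|u|). \tag{9}$$

(i) If $W=\mu/\varphi$, then $q_W(u)=\mathcal E_\mu(u/\varphi)\ge0$. So $W$ is a Hardy weight.

For $f\in C_c$ and $u=G(\mu f)$ we have $Q(u)=\langle\mu f,u\rangle$. Expanding $W(u-\varphi f)^2\ge0$ gives $Wu^2\ge2\mu fu-\mu\varphi f^2$. Hence $Q_W(u)\le\mathcal E_\mu(f)$. If $\mu$ is recurrent, this bound and dominated convergence show that $u_n=G(\mu f_n)$ satisfies
$$u_n\to\varphi\ \text{ pointwise},\qquad Q_W(u_n)\to0. \tag{10}$$
Thus $\varphi$ is the ground state. For a Hardy weight $W'\ge W$, Fatou's lemma gives $\sum(W'-W)\varphi^2\le\lim Q_W(u_n)=0$. So $W'=W$.

(ii) First we check that $q_W\ge0$ on $C_c$. For $v=G(Wu)$, the Cauchy–Schwarz and Hardy inequalities give
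$$Q(v)=\langle v,Wu\rangle\le Q(v)^{1/2}\langle u,Wu\rangle^{1/2}.$$
Therefore $\langle Wu,G(Wu)\rangle=Q(v)\le\langle u,Wu\rangle$.

Let $S=\operatorname{supp}W$ and fix $a\in S$. By criticality there are $u_n\in C_c$ with $u_n(a)=1$ and $Q_W(u_n)\to0$. By (9), $w_n=|u_n|$ satisfies $q_W(w_n)\to0$. The Cauchy–Schwarz inequality for $q_W$, applied to $w_n$ and $\delta_x$, gives
$$w_n(x)-G(Ww_n)(x)\to0\qquad(x\in S).$$

The case $x=a$ shows that $W(y)w_n(y)$ is bounded in $n$ for each $y$. Pass to a subsequence along which $Ww_n\to\mu$ pointwise. Then $\mu(a)>0$ and $\mu=0$ off $S$. By Fatou's lemma, $G\mu\le\mu/W$ on $S$. Hence $\mu$ is admissible and positive on $S$.

Put $f_n=Ww_n/\mu$ on $S$ and $f_n=0$ elsewhere. Then $f_n\to1$ on $S$, and
$$q_W(w_n)=\mathcal E_\mu(f_n)+\sum_S\mu\,(\mu/W-G\mu)\,f_n^2 .$$
Both terms are nonnegative, so $\mu=W\,G\mu$ and $\mathcal E_\mu(f_n)\to0$. Replacing $f_n$ by $\min(f_n,1)$ shows that $\mu$ is recurrent.

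If also $W=\mu'/G\mu'$, then $\mathcal E_{\mu'}(w_n/G\mu')=q_W(w_n)\to0$. On $S$ the functions $w_n/G\mu'$ converge to $\mu/\mu'$, which must therefore be constant.

(iii) Suppose $\sum\mu\varphi<\infty$, and take finite sets $F_n\uparrow X$. The sequence $G(\mu1_{F_n})$ is Cauchy in $\mathcal H$ and converges to $\varphi$. Thus $Q(\varphi)=\sum\mu\varphi$, that is, $Q_W(\varphi)=0$.

Conversely, let $0\ne u\in\mathcal H$ satisfy $Q_W(u)=0$. Approximate $u$ in $\mathcal H$ by $u_n\in C_c$. By (9), $\mathcal E_\mu(u_n/\varphi)\to0$, so $u/\varphi$ is constant on $\operatorname{supp}W$. Since $0<Q(u)=\sum Wu^2<\infty$, we get $\sum W\varphi^2<\infty$.

(iv) We follow the argument of [KN]. For $u\in C_c$,
$$\sum_{X\setminus F}Vu^2\le Q_W(u-u1_F)\le2Q_W(u)+2Q_W(u1_F).$$
This extends to $u\in\mathcal H$ by Fatou's lemma. Apply it to the sequence in (10) and use Fatou's lemma again. ∎

## 4. Proof of Theorem 2

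By Proposition 6, it remains to decide when an admissible $\mu$ is recurrent. Write $i\vee j=\max(i,j)$ and put
$$\nu=h\mu,\qquad m_j=\sum_{B_j}\nu,\qquad g_j=2^{-\gamma j},\qquad U_j=\sum_{i\ge0}m_i\,g_{i\vee j}\in(0,\infty),$$
$$\tau_j=g_j-g_{j+1},\qquad s_j=\frac{\tau_j}{U_jU_{j+1}} .$$
Since $2^{-\gamma}U_j\le U_{j+1}\le U_j$, we have
$$s_j\asymp g_j/U_j^2,\qquad m_{j-1}+m_j+m_{j+1}\lesssim U_j/g_j, \tag{11}$$
where $B_{-1}=\emptyset$ and $m_{-1}=0$.

Note that $\varphi/h=K\nu$, and that the conductances of $\mathcal E_\mu$ are $\nu(x)K(x,y)\nu(y)$. For $x\in B_i$ and $y\in B_j$, (4) gives
$$K(x,y)\gtrsim g_{i\vee j}\ \text{ always},\qquad K(x,y)\lesssim g_{i\vee j}\ \text{ if }|i-j|\ge2. \tag{12}$$

### Step 1. Condition (T) is equivalent to $\sum s_j=\infty$

We claim that
$$\sum_{x\in B_j}h(x)^2K(x,y)\lesssim2^{jD}g_{i\vee j}\qquad(y\in B_i).$$
For $|i-j|\ge2$ this follows from (2) and (12). For $|i-j|\le1$, use $GI_{\beta_*}=I_{\alpha_*}$. By Lemma 5 this identity gives
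$$\sum_xh(x)^2K(x,y)\,r(x)^{2\beta_*-D}\asymp r(y)^{2\beta_*-\gamma},$$
and restricting the sum to $B_j$ proves the claim.

Summing the claim against $\nu(y)$ shows that the $h^2$-weighted mean of $\varphi/h$ over $B_j$ is $\lesssim U_j$. By (12), $\varphi/h\gtrsim U_j$ everywhere on $B_j$. In particular,
$$\min_{B_j}\varphi/h\asymp U_j. \tag{13}$$
By Jensen's inequality and the same two bounds, the $h^2$-weighted mean of $(\varphi/h)^{-2}$ over $B_j$ is $\asymp U_j^{-2}$. Hence $B_j$ contributes $\asymp2^{j(2\sigma-2D)}\,2^{jD}\,U_j^{-2}\asymp s_j$ to the series in (T).

### Step 2. A one-dimensional model

For finitely supported sequences $F$, let
$$\mathcal E^0(F)=\frac12\sum_{i,j}m_im_j\,g_{i\vee j}(F_i-F_j)^2 .$$
Let $N\in\mathbb N\cup\{\infty\}$, where $N=\infty$ is allowed only if $\sum s_j<\infty$. Put
$$\rho_j=\sum_{j\le i<N}s_i,\qquad Y_j=\sum_im_i\,g_{i\vee j}\,\rho_i .$$
We claim that for all $j\ge0$,
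$$U_j\rho_j-Y_j\le g_j/U_0,\qquad\text{with equality if }N=\infty. \tag{14}$$

Let $M_l=\sum_{i\le l}m_i$ and $A_l=\sum_{i\le l}m_i\rho_i\ge0$. Since $g_{i\vee j}=\sum_{l\ge i\vee j}\tau_l$, we have
$$U_j=\sum_{l\ge j}\tau_lM_l,\qquad Y_j=\sum_{l\ge j}\tau_lA_l .$$
The first identity gives $M_is_i=1/U_{i+1}-1/U_i$. For $l<N$, summation by parts then gives
$$A_l=M_l\rho_l+\sum_{i<l}M_is_i=M_l\rho_l+\frac1{U_l}-\frac1{U_0}.$$
Consequently,
$$U_l\rho_l-U_{l+1}\rho_{l+1}=\tau_lM_l\rho_l+U_{l+1}s_l=\tau_l\,(A_l+1/U_0).$$
Summing over $j\le l<N$ proves (14) for $j<N$. For $j\ge N$ it holds because $\rho_j=0$.

### Step 3. If $\sum s_j<\infty$, then $\mu$ is not recurrent

Take $N=\infty$, so that $\rho$ is positive and bounded. The elementary inequality
$$(F_i-F_j)^2\ge(\rho_i-\rho_j)\bigl(F_i^2/\rho_i-F_j^2/\rho_j\bigr)$$
and (14) give
$$\mathcal E^0(F)\ge\sum_jm_j\frac{F_j^2}{\rho_j}\,(U_j\rho_j-Y_j)=\sum_j\frac{m_jg_j}{U_0\rho_j}F_j^2 .$$

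For $f\in C_c$, let $F_j$ be the $\nu$-mean of $f$ on $B_j$, with $F_j=0$ if $m_j=0$. By (12) and Jensen's inequality, $\mathcal E_\mu(f)\gtrsim\mathcal E^0(F)$.

Fix $j$ with $m_j>0$. If $f_n\to1$ on $\operatorname{supp}\mu$, the corresponding means $F_j$ tend to $1$. So $\mathcal E_\mu(f_n)$ cannot tend to $0$. With Step 1 and Proposition 6, this proves (a).

### Step 4. Adapted cutoffs

Assume that $\gamma<3$ or that (H) holds. Let $B_j^*=B_{j-1}\cup B_j\cup B_{j+1}$ and $m^*=\sum_{B_j^*}\nu$. We construct $\chi_j:X\to[0,1]$, equal to $1$ on $B_i$ for $i<j$ and to $0$ on $B_i$ for $i>j$, such that
$$\Sigma_j:=\sum_{x,y\in B_j^*}\nu(x)K(x,y)\nu(y)\,(\chi_j(x)-\chi_j(y))^2\lesssim\frac1{s_j}. \tag{15}$$

Under (H), any such $\chi_j$ works. Indeed, by (13) and (11),
$$\Sigma_j\le\sum_{B_j^*}\nu\,\varphi/h\lesssim m^*U_j\lesssim1/s_j .$$

Now let $\gamma<3$. We may assume $m^*>0$. Put $R=2^j$, and let $\lambda$ be the image of the measure $\nu|_{B_j^*}$ under the map $r$. Let $\Omega$ be the set of $t\in[R,2R]$ such that
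$$\lambda([t-\ell,t+\ell])\le12\,m^*\ell/R\qquad\text{for all }\ell>0 .$$
The Hardy–Littlewood weak-type inequality for measures gives $|\Omega|\ge R/2$. Define
$$\chi_j(x)=\frac{|\Omega\cap[r(x),\infty)|}{|\Omega|}.$$

Pairs with $r(x)=r(y)$ contribute nothing to $\Sigma_j$. If $a=r(x)<b=r(y)$, then $|x-y|\ge b-a$. So $K(x,y)\lesssim(b-a)^{-\gamma}$ by (4). Also,
$$(\chi_j(x)-\chi_j(y))^2\le4R^{-2}(b-a)\,|\Omega\cap[a,b]| .$$
Therefore
$$\Sigma_j\lesssim R^{-2}\int_\Omega\ \iint_{a\le t\le b,\ a<b}(b-a)^{1-\gamma}\,d\lambda(a)\,d\lambda(b)\,dt .$$

Fix $t\in\Omega$. Split the inner integral according to $\ell/2<b-a\le\ell$, where $\ell=4R\,2^{-n}$ and $n\ge0$. In each piece both $a$ and $b$ lie in $[t-\ell,t+\ell]$, so the piece is $\lesssim\ell^{1-\gamma}(m^*\ell/R)^2$. Since $\gamma<3$, these bounds sum to $\lesssim(m^*)^2R^{1-\gamma}$. Hence $\Sigma_j\lesssim(m^*)^2g_j$, and (15) follows from (11).

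### Step 5. Proof of (b)

Assume in addition that $\sum s_j=\infty$. Take $N$ finite. By (14) and $U_0=\sum m_jg_j$,
$$\mathcal E^0(\rho)=\sum_jm_j\rho_j(U_j\rho_j-Y_j)\le\rho_0 .$$

Let $f=\sum_{j<N}s_j\chi_j\in C_c$. On $B_j$ we have $f=\rho_{j+1}+s_j\chi_j$ if $j<N$, and $f=0$ otherwise. So $|f-\rho_j|\le s_j1_{j<N}$ on $B_j$. We split $\mathcal E_\mu(f)$ into two parts.

*Distant pairs.* By (12) and (11), the pairs $x\in B_i$, $y\in B_j$ with $|i-j|\ge2$ contribute
$$\lesssim\mathcal E^0(\rho)+\sum_{j<N}m_jU_js_j^2\lesssim\rho_0 .$$

*Nearby pairs.* Every other pair lies in some $B_i\cup B_{i+1}$. For such a pair, $\chi_j(x)=\chi_j(y)$ unless $j\in\{i,i+1\}$. For these two values of $j$, both points lie in $B_j^*$. By (15), these pairs contribute
$$\lesssim\sum_{j<N}s_j^2\,\Sigma_j\lesssim\rho_0 .$$

Thus $\mathcal E_\mu(f/\rho_0)\lesssim1/\rho_0$, and $\rho_0\to\infty$ as $N\to\infty$. Moreover, $0\le f/\rho_0\le1$, and on $B_j$ we have $f/\rho_0\ge1-(s_0+\dots+s_j)/\rho_0\to1$. So $\mu$ is recurrent. This proves (b), and with it Theorem 1.

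### Step 6. Proof of (c)

Let $k<d$ and $\gamma\ge3$. Put $x_n=o+(n-1)e_d$ for $n\ge1$, so that $h(x_n)=1$ and $r(x_n)=n$. Define
$$\mu(x_n)=(n^{\gamma-2}\log n)^{1/2},$$
and $\mu=0$ elsewhere. This $\mu$ is admissible. For $j\ge1$ we have $m_j\asymp2^{j\gamma/2}\sqrt j$ and $U_j\asymp2^{-j\gamma/2}\sqrt j$. So $s_j\asymp1/j$, and (T) holds.

Let $f\in C_c$, and let $F_j$ be the arithmetic mean of $f(x_n)$ over $2^j\le n<2^{j+1}$. Fix $j\ge1$, put $R=2^j$, and set
$$\Delta_s=\sum_{R\le n<4R-s}\bigl(f(x_{n+s})-f(x_n)\bigr)^2 .$$
The triangle inequality gives $\Delta_{s+t}^{1/2}\le\Delta_s^{1/2}+\Delta_t^{1/2}$. Hence, for $\ell\in\{1,2,4,\dots,R\}$,
$$(F_j-F_{j+1})^2\le\frac{\Delta_R+\Delta_{2R}}{2R}\lesssim R\,\ell^{-2}\Delta_\ell\le4R\,\ell^{-3}\sum_{s=1}^{\ell}\Delta_s . \tag{16}$$
The last step averages $\Delta_\ell\le2\Delta_s+2\Delta_{\ell-s}$ over $1\le s\le\ell$.

By (5), $K(x_m,x_n)\asymp(1+|m-n|)^{-\gamma}$. So the pairs with indices in $[R,4R)$ contribute
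$$\gtrsim j\,R^{\gamma-2}\sum_{s=1}^Rs^{-\gamma}\Delta_s$$
to $\mathcal E_\mu(f)$. This quantity is $\gtrsim j^2(F_j-F_{j+1})^2$. For $\gamma>3$, this follows from (16) with $\ell=1$, because $R^{\gamma-3}\gtrsim j$. For $\gamma=3$, it follows by summing (16) over the $j+1$ values of $\ell$.

Each pair is counted for at most two values of $j$. Since $F_j=0$ for large $j$, the Cauchy–Schwarz inequality gives
$$\mathcal E_\mu(f)\gtrsim\sum_{j\ge1}j^2(F_j-F_{j+1})^2\gtrsim F_1^2 .$$
So $\mu$ is not recurrent. By Proposition 6(ii), $\mu/G\mu$ is not critical. ∎

**Remark.** The class in Theorem 1 is large: every infinite set $S\subset\mathbb N$ is the support of an optimal weight. Choose $n_i\in S$ with $n_{i+1}\ge2n_i$. Put $\nu(n_i)=n_i^{\gamma/2}$, $\nu(n)=2^{-n}$ on the rest of $S$, and $\nu=0$ off $S$. Let $\mu(n)=\nu(n)/n$. Whenever $B_j$ contains some $n_i$, we have $U_j\asymp g_j^{1/2}$, so $s_j\asymp1$. Thus (T) holds. Also, by (4), $\sum\mu\varphi\ge\sum_i\nu(n_i)^2K(n_i,n_i)=\infty$.

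## 5. Proofs of Theorems 3 and 4

### Proof of Theorem 3

Take $\mu=I_{\alpha-\sigma}$. Then $\varphi=I_\alpha\asymp h\,r^{2\alpha-D}$, so $\mu$ is admissible and (H) holds. By Proposition 6(i), $W_{\alpha,\sigma}$ is a Hardy weight.

By (2), the series in (T) is comparable to $\sum_j2^{4j(\alpha_*-\alpha)}$, and $\sum\mu\varphi$ is comparable to $\sum_j2^{4j(\alpha-\alpha_*)}$. Theorem 2 now gives both equivalences.

Since $\alpha_*+\beta_*=D/2$ and $\alpha_*-\beta_*=\sigma$, we have $c(\beta_*)/c(\alpha_*)=C_{D,\sigma}$. The asymptotic formula follows from (3). ∎

### Proof of Theorem 4

By the series in (1), $J_\alpha(x)$ is increasing in $\alpha$. By Lemma 5 it is smooth in $\alpha$. So $0<\Phi_a<\infty$. Put $\mu=(2d)^\sigma\Phi_{\beta_*}$. Since $(2d)^\sigma GJ_\beta=J_{\beta+\sigma}$, Tonelli's theorem gives $\varphi:=G\mu=\Phi_{\alpha_*}$. Hence $\mu$ is admissible and $W^{\log}=\mu/\varphi$.

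*Asymptotics.* Put $b(\alpha)=(2d)^\alpha c(\alpha)$ and $\ell=2\log|x|$. By (3) and Cauchy's estimate,
$$J_\alpha(x)=h(x)|x|^{2\alpha-D}\bigl(b(\alpha)+\omega_x(\alpha)\bigr),$$
where $\omega_x$ and $\omega_x'$ are $O(1/|x|)$ on compact subintervals of $(0,D/2)$. In particular, $|\omega_x(a)-\omega_x(a-s)e^{-s\ell}|\lesssim s\ell/|x|$ for $0\le s\le\varepsilon$ and large $|x|$. Therefore
$$\frac{\Phi_a(x)}{h(x)|x|^{2a-D}}=2\varepsilon^{-1/2}b(a)+\int_0^\varepsilon\bigl(b(a)-b(a-s)e^{-s\ell}\bigr)s^{-3/2}ds+O(\ell/|x|).$$

By Taylor's formula,
$$b(a)-b(a-s)e^{-s\ell}=b(a)(1-e^{-s\ell})+\Bigl(b'(a)s-\tfrac12b''(a)s^2+O(s^3)\Bigr)e^{-s\ell}.$$
We also have
$$2\varepsilon^{-1/2}+\int_0^\varepsilon(1-e^{-s\ell})s^{-3/2}ds=2\sqrt{\pi\ell}+O(e^{-\varepsilon\ell}).$$
Evaluating the remaining Gamma integrals gives
$$\frac{\Phi_a(x)}{h(x)|x|^{2a-D}}=2\sqrt{\pi\ell}\;b(a)\left(1+\frac{b'(a)}{2\ell\,b(a)}-\frac{b''(a)}{8\ell^2\,b(a)}+O(\ell^{-3})\right). \tag{17}$$

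Now
$$(\log b)'(\alpha)=\log(d/2)-\psi(D/2-\alpha)-\psi(\alpha),\qquad(\log b)''(\alpha)=\psi'(D/2-\alpha)-\psi'(\alpha).$$
Because $\alpha_*+\beta_*=D/2$, the function $b'/b$ takes the same value at $\alpha_*$ and $\beta_*$, and
$$\frac{b''}{b}(\alpha_*)-\frac{b''}{b}(\beta_*)=2\bigl(\psi'(\beta_*)-\psi'(\alpha_*)\bigr)=32\kappa .$$
Dividing (17) for $a=\beta_*$ by (17) for $a=\alpha_*$ gives
$$W^{\log}(x)=C_{D,\sigma}|x|^{-2\sigma}\bigl(1+4\kappa\,\ell^{-2}+O(\ell^{-3})\bigr).$$
This is the stated expansion. We have $\kappa>0$ because $\psi'$ is strictly decreasing on $(0,\infty)$.

*Optimality.* By (17) and positivity,
$$\varphi\asymp h\,r^{\sigma-D/2}\sqrt{\log2r},\qquad \mu\asymp h\,r^{-\sigma-D/2}\sqrt{\log2r}.$$
So (H) holds. By (2), the series in (T) is comparable to $\sum_j1/(j+1)$, and $\sum\mu\varphi$ is comparable to $\sum_j(j+1)$. Both diverge, so $W^{\log}$ is optimal by Theorem 2.

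*Sharpness.* Suppose that, for some $\kappa'>\kappa$ and $R>1$, the inequality in Theorem 4 held for all $u\in C_c$ supported in $\{|x|>R\}$. By the expansion of $W^{\log}$, Proposition 6(iv) would then apply to $W=W^{\log}$ and $V=\epsilon\,r^{-2\sigma}(\log2r)^{-2}$, for some $\epsilon>0$ and some finite $F$. But
$$\sum V\varphi^2\asymp\sum_j\frac1{j+1}=\infty,$$
a contradiction. ∎
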